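\documentclass[a4paper,USenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\hideLIPIcs
\nolinenumbers

\newcommand{\N}{\mathbb{N}}
\newcommand{\towh}{\to_{wh}}
\newcommand{\hole}{\langle\cdot\rangle}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\fun}{\mathsf{fun}}
\newcommand{\argu}{\mathsf{arg}}
\newcommand{\body}{\mathsf{body}}
\newcommand{\bind}{\mathsf{bind}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\abst}{\mathsf{abs}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\tim}{\mathsf{time}}

\title{On the Exact Cost of Jumps and Interactions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Parametric Jumping Abstract Machine (PaJAM) of Catozi, Dal Lago and Vanoni evaluates $\lambda$-terms using at most $k$ nested backtracking phases. It is the Jumping Abstract Machine (JAM) for $k=0$ and the Interaction Abstract Machine (IAM) for $k=\infty$. Its designers proved that it takes $\mathcal O(n^{6k+5})$ transitions on terms normalizing in $n$ weak head steps, and asked whether this is tight. We determine the worst case exactly. On any closed term, simulating $n$ steps takes at most $\sum_{i=0}^{2k+3}\binom{n+2}{i}-4$ transitions, plus one for each argument still pending. The term $(\lambda x.xx)(\lambda x.xx)$ attains this bound for all $n$ and $k$. Normalizing terms attain it up to a factor $e$, uniformly in $n$ and $k$. Hence the optimal overhead is $\Theta(n^{2k+3})$ for each finite $k$, the JAM is \emph{cubic}, and the longest complete IAM run has exactly $2^{n+2}-4$ transitions.
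\end{abstract}

\section{Introduction}

This paper is about the \emph{overhead} of abstract machines for the $\lambda$-calculus, that is, the number of transitions they spend to simulate $n$ steps of $\beta$-reduction. We compute it for a family of machines coming from the geometry of interaction. We first recall the machines and the known bounds.

\subparagraph{Environment Machines.}
The reference implementation of weak head reduction is the Krivine Abstract Machine (KAM)~\cite{Kri07}. Its complete runs have length $\mathcal O(n^2)$, and this is tight~\cite{Acc17,AB17,ADV21}. The quadratic term comes from \emph{renaming chains}: a variable may be bound to another variable, and so on, and the KAM walks along the whole chain at each use.

\subparagraph{Game Machines.}
The Interaction Abstract Machine (IAM)~\cite{Mac95,DR99,ADV20} has no environments. It moves a token over the term and finds arguments by backtracking, which takes exponential time on iterated applications of the identity. The Jumping Abstract Machine (JAM)~\cite{DR99} replaces each backtracking phase by one jump. Accattoli, Dal Lago and Vanoni~\cite{ADV21} proved that it is strongly bisimilar to the Pointer Abstract Machine (PAM)~\cite{DHR96}, and that its complete run on a term $t$ has length $\mathcal O(n^4\cdot|t|)$.

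\subparagraph{Between the JAM and the IAM.}
Catozi, Dal Lago and Vanoni~\cite{CDV26} introduced the Parametric JAM (PaJAM), which backtracks up to nesting depth $k$ and jumps beyond it. They showed that its runtime is obtained by counting ground types of depth at most $2k+1$ in an intersection type derivation. From this they derived the bound $\mathcal O(n^{6k+5})$. They expected that neither this bound nor the one of~\cite{ADV21} is tight, and left the comparison of the two analyses open. To our knowledge, these are the best bounds so far.

\subparagraph{Contributions.}
Write $B(m,r):=\sum_{i=0}^{r}\binom mi$. We prove the following.
\begin{itemize}
\item The PaJAM runtime is a weighted length of the KAM run, also on diverging terms (Sect.~\ref{s:measure}).
\item The worst-case cost of simulating $n$ steps, not counting one transition per pending argument, is \emph{exactly}
\[ B(n+2,\,2k+3)-4 \]
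for all $n\in\N$ and $k\in\N\cup\{\infty\}$ (Theorem~\ref{t:exact}).
\item On normalizing terms, the worst case lies between $B(n+2,2k+3)/e-4$ and $B(n+2,2k+3)-4$ (Theorem~\ref{t:normal}). The optimal exponent is therefore $2k+3$, in place of $6k+5$. It cannot be lowered by allowing a factor polynomial in $|t|$ (Proposition~\ref{p:small}).
\item The worst-case slowdown with respect to the KAM is $\Theta(n^{2k+1})$ (Corollary~\ref{c:kam}).
\end{itemize}

Several ingredients come from earlier work. Our simulation is a quantitative form of the call/return symmetry of legal paths~\cite{ADLR94}, on which Danos and Regnier based the JAM~\cite{DR99}. It uses tape lifting and reversibility as in~\cite{ADV20}. Adding logs to the KAM is the idea of the Hopping Abstract Machine of~\cite{ADV21}, and the threshold $2k+1$ was identified in~\cite{CDV26}. Lemma~\ref{l:sep} strengthens the usual argument for the quadratic bound on the KAM~\cite{Acc17}. Our examples combine the two known sources of inefficiency mentioned above. Apart from the correctness of the KAM, the proofs of our theorems are self-contained.

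\section{Closed Call-by-Name Evaluation}

Terms are given by $t,u,v::=x\mid\lambda x.t\mid tu$, and $|t|$ is the size of $t$. Every closed term has the form $(\lambda x.u)v_1\dots v_h$ with $h\ge0$. It is normal if $h=0$, and otherwise it makes the weak head step
\[ (\lambda x.u)v_1v_2\dots v_h\ \towh\ u\{x{\leftarrow}v_1\}v_2\dots v_h. \]
If $t\towh^n(\lambda x.u)v_1\dots v_h$, we call $h_n(t):=h$ the number of \emph{pending arguments}. Thus $h_n(t)=0$ if and only if $t$ normalizes in exactly $n$ steps. We set $I:=\lambda y.y$ and $\delta:=\lambda x.xx$.

A \emph{context} $C$ is a term with one hole $\hole$. Its \emph{level} is the number of arguments of applications that contain the hole.

We use the conventions $\infty\pm1=2\cdot\infty=\infty$, $\binom m\infty=0$ and $B(m,\infty)=2^m$. Pascal's rule gives
\begin{equation}\label{e:pascal}
B(m+1,r)=B(m,r)+B(m,r-1)\qquad(1\le r\le\infty).
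\end{equation}

\section{The Parametric JAM}

We recall the machine of~\cite{CDV26}, grouping the subterm, the context and the log of a state into one object. Fix a closed term $t$ whose bound variables have distinct names.

\subparagraph{Sites.}
A \emph{site} is a triple $\sigma=(u,C,L)$, where $t=C\langle u\rangle$ and the \emph{log} $L$ is a list of logged positions whose length is the level of $C$. A \emph{logged position} $l$ is a site whose subterm is a variable. The \emph{children} of application and abstraction sites are
\begin{align*}
\fun(uv,C,L)&:=(u,\,C\langle\hole v\rangle,\,L),\\
\argu_l(uv,C,L)&:=(v,\,C\langle u\hole\rangle,\,l\cdot L)\quad\text{for every logged position } l,\\
\body(\lambda x.u,C,L)&:=(u,\,C\langle\lambda x.\hole\rangle,\,L).
\end{align*}
Sites form a tree with root $(t,\hole,\epsilon)$. Let $l=(x,C\langle\lambda x.D\rangle,L'\cdot L)$, where the length of $L'$ is the level of $D$. Then $\bind(l):=(\lambda x.D\langle x\rangle,C,L)$ is the ancestor of $l$ that binds $x$.

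\subparagraph{States and Transitions.}
A \emph{tape} $T$ is a list of logged positions and symbols $\bullet$. A state is $\dn(\sigma,T,k)$ or $\up(\sigma,T,k)$, where $k\in\N\cup\{\infty\}$ is the backtracking depth still available. The transitions are deterministic:
\[
\begin{array}{rll}
\dn(\sigma,T,k)&\to_{\bullet1}&\dn(\fun\,\sigma,\bullet\cdot T,k)\\
\dn(\sigma,\bullet\cdot T,k)&\to_{\bullet2}&\dn(\body\,\sigma,T,k)\\
\dn(l,T,k)&\to_{\var}&\up(\bind\,l,l\cdot T,k)\\
\dn(\bind\,l,l\cdot T,k)&\to_{\mathsf{bt}2}&\up(l,T,k+1)\\[3pt]
\up(\fun\,\sigma,\bullet\cdot T,k)&\to_{\bullet3}&\up(\sigma,T,k)\\
\up(\body\,\sigma,T,k)&\to_{\bullet4}&\up(\sigma,\bullet\cdot T,k)\\
\up(\fun\,\sigma,l\cdot T,k)&\to_{\argu}&\dn(\argu_l\,\sigma,T,k)\\
\up(\argu_l\,\sigma,T,k+1)&\to_{\mathsf{bt}1}&\dn(\fun\,\sigma,l\cdot T,k)\\
\up(\argu_l\,\sigma,T,0)&\to_{\mathsf{jmp}}&\up(l,T,0).
\end{array}
\]
The initial state is $q_t^k:=\dn((t,\hole,\epsilon),\epsilon,k)$. A run from $q^k_t$ is \emph{complete} if it ends in a $\dn$ state on an abstraction, with empty tape. The machine is the JAM for $k=0$ and the IAM for $k=\infty$.

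\subparagraph{Runtime.}
A state is \emph{shallow} if its tape contains no logged position. A \emph{$\beta$-transition} is a transition $\to_{\bullet2}$ from a shallow state. If $t$ makes at least $n$ weak head steps, we let $\tim_k(t,n)$ be the length of the longest run from $q_t^k$ having exactly $n$ $\beta$-transitions. Theorem~\ref{t:weights} shows that this run exists, and that it is the complete run when $t$ normalizes in $n$ steps.

\section{The Logged KAM}

We now run the KAM on sites, so that it can be compared with the PaJAM.

\subparagraph{States and Transitions.}
A state $(\sigma,E,S)$ consists of a site, an \emph{environment} mapping finitely many variables to closures, and a \emph{stack} of closures. The run starts at the root with $E$ and $S$ empty. Its transitions are numbered $1,2,\dots$, and we identify them with their numbers. A \emph{closure} is a triple $(a,\sigma,E)$, where $a$ is the transition that created it and $\sigma$ is an application site. It stands for the argument of that application. Transition $a$ is one of the following:
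\[
\begin{array}{rlll}
(\sigma,E,S)&\to_{\app}&(\fun\,\sigma,E,(a,\sigma,E)\cdot S)&\text{if $\sigma$ is an application,}\\
(\sigma,E,c\cdot S)&\to_{\abst}&(\body\,\sigma,E[x\mapsto c],S)&\text{if $\sigma$ is an abstraction on $x$,}\\
(l,E,S)&\to_{\var}&(\argu_l\,\theta,E',S)&\text{if $l$ is on $x$ and $E(x)=(a',\theta,E')$.}
\end{array}
\]
These transitions respectively \emph{push}, \emph{pop} and \emph{look up} a closure. Contexts, logs and numbers do not affect the run, and erasing them gives the ordinary KAM. We can thus use its standard correctness theorem.

\begin{proposition}[KAM Correctness~\cite{Kri07,Acc17}]\label{p:kam}
If $t\towh^n(\lambda x.u)v_1\dots v_h$, then the KAM run on $t$ has a prefix $\kappa_n(t)$ that contains exactly $n$ $\abst$ transitions and ends on an abstraction, with a stack of length $h$.
\end{proposition}

\begin{lemma}[Environment Invariant]\label{l:env}
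Let $\sigma$ and $E$ be the site and the environment of the source state of transition $a$. The domain of $E$ consists of the variables bound by proper ancestors of $\sigma$. If the ancestor $\theta$ binds $x$, then $E(x)$ was popped before $a$, by a transition fired from $\theta$.
\end{lemma}
\begin{proof}
By induction on $a$. The root has no proper ancestors. An $\app$ transition changes neither $E$ nor the set of abstractions among the proper ancestors. An $\abst$ transition adds its source site to this set, and binds the new variable to the closure it pops. For a $\var$ transition looking up $(a',\theta',E')$, apply the induction hypothesis to $a'$. The sites $\theta'$ and $\argu_l\,\theta'$ have the same abstractions among their proper ancestors.
\end{proof}

\subparagraph{Spans.}
If a closure $c$ is pushed by transition $i$ and popped by transition $j$, its \emph{span} is the interval of transitions $\spn(c):=[i,j]$. Inside a span, $\app$ and $\abst$ transitions are well-bracketed. By Lemma~\ref{l:env}, a closure is looked up only after its span has ended. The upper bound rests on the next lemma.

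\begin{lemma}[Separation]\label{l:sep}
Let $a<a'$ be $\var$ transitions looking up $c$ and $c'$. Suppose that no closure lying on the stack at $a$ is popped between $a$ and $a'$. Then $\spn(c)$ and $\spn(c')$ are disjoint.
\end{lemma}
\begin{proof}
Let $\spn(c)=[i,j]$, so that $j<a$. Call a closure \emph{old} if it is popped before $i$, and \emph{new} if it is pushed after $a$. By Lemma~\ref{l:env}, the environments of $c$ and of old closures contain only old closures.

We claim that, from the target of $a$ to the source of $a'$, the current environment and the environments of the new closures created so far contain only old or new closures. Right after $a$ this holds, since the current environment is that of $c$. An $\app$ transition stores the current environment in a new closure. An $\abst$ transition pops a new closure, by hypothesis. A $\var$ transition installs the environment of an old or new closure. This proves the claim.

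Hence $c'$ is old or new. Its span ends before $i$ in the first case, and starts after $j$ in the second.
\end{proof}

\section{Measuring the PaJAM Runtime via KAM Runs}\label{s:measure}

To find the argument of a variable, the PaJAM retraces backwards the span of the closure that the KAM would look up. On the way it has to undo earlier lookups. It does so by a jump, or by retracing their spans forwards. We record the cost of this recursion by weights.

For $d\in\N\cup\{\infty\}$ and a KAM transition $a$, let
\[
w_d(a):=\begin{cases}w_{d-1}(\spn(c))&\text{if $d\ge1$ and $a$ looks up $c$,}\\ 1&\text{otherwise,}\end{cases}
\]
where $w_d(X):=\sum_{a\in X}w_d(a)$ for a set $X$ of transitions. This is a definition by induction on $a$, because $\spn(c)$ ends before $a$.

\begin{proposition}[Two-Way Simulation]\label{p:sim}
Let the KAM transition $a$ go from site $\sigma$ to site $\sigma'$. For every tape $T$ and every $k\in\N\cup\{\infty\}$, the PaJAM has the following runs.
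\begin{enumerate}
\item If $a$ is $\app$: $\dn(\sigma,T,k)\to\dn(\sigma',\bullet\cdot T,k)$ and $\up(\sigma',\bullet\cdot T,k)\to\up(\sigma,T,k)$.
\item If $a$ is $\abst$: $\dn(\sigma,\bullet\cdot T,k)\to\dn(\sigma',T,k)$ and $\up(\sigma',T,k)\to\up(\sigma,\bullet\cdot T,k)$.
\item If $a$ is $\var$: $\dn(\sigma,T,k)\to^{w_{2k+1}(a)}\dn(\sigma',T,k)$ and $\up(\sigma',T,k)\to^{w_{2k}(a)}\up(\sigma,T,k)$. In both runs, the tape of every intermediate state ends with $\sigma\cdot T$.
\end{enumerate}
\end{proposition}
\begin{proof}
By induction on $a$, for all $T$ and $k$ at once. Item~1 is given by $\to_{\bullet1}$ and $\to_{\bullet3}$, and item~2 by $\to_{\bullet2}$ and $\to_{\bullet4}$.

For item~3, write $l:=\sigma$. Let $c=(i,\theta,E')$ be the closure looked up, and let $\spn(c)=[i,j]$. Then $\sigma'=\argu_l\,\theta$. By Lemma~\ref{l:env}, $j<a$ and transition $j$ is fired from $\bind\,l$. So $X:=[i+1,j-1]$ is a well-bracketed, possibly empty, segment leading from $\fun\,\theta$ to $\bind\,l$.

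Concatenate the runs that the induction hypothesis gives for the transitions of $X$, in increasing order for $\dn$ and in decreasing order for $\up$. Since $X$ is well-bracketed, each $\bullet$ that is consumed was added earlier in the same concatenation, and none is left at the end. For all $T'$ and $k'$ we obtain
\begin{align}
\dn(\fun\,\theta,T',k')&\to^{w_{2k'+1}(X)}\dn(\bind\,l,T',k'),\label{e:fw}\\
\up(\bind\,l,T',k')&\to^{w_{2k'}(X)}\up(\fun\,\theta,T',k'),\label{e:bw}
\end{align}
and all the tapes along these runs end with $T'$.

The first run of item~3 is, by~\eqref{e:bw},
\[
\dn(l,T,k)\to_{\var}\up(\bind\,l,l\cdot T,k)\to^{w_{2k}(X)}\up(\fun\,\theta,l\cdot T,k)\to_{\argu}\dn(\sigma',T,k).
\]
Its length is $2+w_{2k}(X)=w_{2k}(\spn(c))=w_{2k+1}(a)$.

If $k=0$, the second run is the single transition $\up(\argu_l\,\theta,T,0)\to_{\mathsf{jmp}}\up(l,T,0)$, and $w_0(a)=1$. If $k\ge1$, it is, by~\eqref{e:fw},
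\[
\up(\sigma',T,k)\to_{\mathsf{bt}1}\dn(\fun\,\theta,l\cdot T,k-1)\to^{w_{2k-1}(X)}\dn(\bind\,l,l\cdot T,k-1)\to_{\mathsf{bt}2}\up(l,T,k).
\]
Its length is $2+w_{2k-1}(X)=w_{2k}(a)$. In every case the intermediate tapes end with $l\cdot T$.
\end{proof}

\begin{theorem}[PaJAM Time via Weighted KAM Runs]\label{t:weights}
Let $t$ be a closed term making at least $n$ weak head steps, and let $k\in\N\cup\{\infty\}$. Then
\[ \tim_k(t,n)=w_{2k+1}(\kappa_n(t)). \]
The corresponding PaJAM run is complete if and only if $h_n(t)=0$.
\end{theorem}
\begin{proof}
Associate the shallow state $\dn(\sigma,\bullet^{|S|},k)$ with the KAM state $(\sigma,E,S)$. Concatenating the $\dn$ runs of Proposition~\ref{p:sim} along $\kappa_n(t)$ gives a run from $q_t^k$ of length $w_{2k+1}(\kappa_n(t))$. The intermediate states in item~3 are not shallow, so the $\beta$-transitions of this run correspond to the $n$ $\abst$ transitions. The run ends on an abstraction, in direction $\dn$, with tape $\bullet^{h_n(t)}$. If $h_n(t)=0$ it is complete, and otherwise the next transition is a $\beta$-transition. By determinism, it is the longest run with $n$ $\beta$-transitions.
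\end{proof}

\begin{example}
The KAM run on $\delta I$ is $\app\,\abst\,\app\,\var\,\abst\,\var\,\var$. Transitions $4$ and $7$ look up the closure with span $[1,2]$, and transition $6$ looks up the one with span $[3,5]$. The weights $w_1$ are $1,1,1,2,1,3,2$, and the weights $w_3$ are $1,1,1,2,1,4,2$. So the PaJAM takes $11$ transitions for $k=0$ and $12$ for $k=1$, in agreement with the runs displayed in~\cite{CDV26}.
\end{example}

\section{Complexity of the Parametric JAM}\label{s:complexity}

It remains to maximize the weight of a KAM run. We do so first over all closed terms, and then over the normalizing ones.

\subparagraph{Bounding Frames.}
Let $c_1,\dots,c_n$ be the closures popped in $\kappa_n(t)$, in the order in which they are popped. For $i\le n$, the \emph{frame} $F_i$ consists of the push and the pop of $c_i$, together with the $\var$ transitions made while $c_i$ is on top of the stack. Let $F_{n+1}$ be the set of the remaining $\var$ transitions of $\kappa_n(t)$. Put $K_i:=F_1\cup\dots\cup F_i$ for $0\le i\le n$. Then $\kappa_n(t)$ is the disjoint union of $K_n$, of $F_{n+1}$, and of the $h_n(t)$ pushes of closures that stay on the stack.

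\begin{lemma}[Frame Bound]\label{l:frame}
Let $1\le i\le n+1$, and let $V_i$ be the set of $\var$ transitions in $F_i$. Then $w_0(V_i)\le i-1$, and $w_d(V_i)\le w_{d-1}(K_{i-1})$ for $d\ge1$.
\end{lemma}
\begin{proof}
A transition of $V_i$ is preceded by at most $i-1$ pops, so it looks up one of $c_1,\dots,c_{i-1}$. Every closure that is on top of the stack during $\spn(c_j)$ is popped no later than $c_j$. Hence $\spn(c_j)\subseteq K_j$.

Let $a<a'$ be in $V_i$. If $i\le n$, the top of the stack at $a$ is $c_i$, which is popped after $a'$. If $i=n+1$, the stack at $a$ is empty, or its top is never popped in $\kappa_n(t)$. In both cases Lemma~\ref{l:sep} applies. So distinct transitions of $V_i$ look up closures with disjoint spans, all contained in $K_{i-1}$. Both inequalities follow.
\end{proof}

For $d\ge-1$ put $H_d(i):=B(i+1,d+2)-2$. Then $H_{-1}(i)=i$ and $H_d(0)=0$. By~\eqref{e:pascal},
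\begin{equation}\label{e:H}
H_d(i)=H_d(i-1)+H_{d-1}(i-1)+2\qquad(d\ge0,\ i\ge1).
\end{equation}

\begin{proposition}[Weight Bound]\label{p:bound}
For all $d\in\N\cup\{\infty\}$ and $0\le i\le n$, we have $w_d(K_i)\le H_d(i)$ and $w_d(V_{i+1})\le H_{d-1}(i)$. All these are equalities when $t=\delta\delta$.
\end{proposition}
\begin{proof}
By induction on $i$, for all $d$ at once. We have $K_0=\emptyset$. For $i\ge1$ we have $w_d(K_i)=w_d(K_{i-1})+w_d(V_i)+2$, so the first bound follows from the induction hypothesis and~\eqref{e:H}. The second bound follows from the first and Lemma~\ref{l:frame}.

On $\delta\delta$, the closure $c_1$ stands for the right $\delta$. The closure $c_{i+1}$ stands for the argument $x$ of $xx$, in the environment $[x\mapsto c_i]$. Thus each $F_i$ with $i\le n$ is the segment
\begin{equation}\label{e:omega}
\text{push of }c_i,\quad\text{lookups of }c_{i-1},\dots,c_1,\quad\text{pop of }c_i,
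\end{equation}
and it coincides with $\spn(c_i)$. Likewise, $V_{n+1}$ consists of lookups of $c_n,\dots,c_1$. For every $i\le n+1$, the spans of the $i-1$ closures looked up in $V_i$ therefore partition $K_{i-1}$. So Lemma~\ref{l:frame} holds with equality, and so does each step of the induction.
\end{proof}

\subparagraph{Final Bound.}
Taking $d=2k+1$ gives the main result.

\begin{theorem}[Exact PaJAM Overhead]\label{t:exact}
Let $n\in\N$ and $k\in\N\cup\{\infty\}$. For every closed term $t$ making at least $n$ weak head steps,
\[
\tim_k(t,n)\ \le\ \sum_{i=0}^{2k+3}\binom{n+2}{i}-4+h_n(t).
\]
Equality holds for $t=\delta\delta$.
\end{theorem}
\begin{proof}
Let $d=2k+1$. By Theorem~\ref{t:weights} and Proposition~\ref{p:bound},
\[
\tim_k(t,n)=w_d(K_n)+w_d(V_{n+1})+h_n(t)\le H_d(n)+H_{d-1}(n)+h_n(t),
\]
with equality for $\delta\delta$. By~\eqref{e:pascal}, $H_d(n)+H_{d-1}(n)=B(n+2,d+2)-4$.
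\end{proof}

\subparagraph{Normalizing Terms.}
The term $\delta\delta$ diverges, whereas the bound of~\cite{CDV26} is about complete runs. Let $M_k(n)$ be the maximal length of the complete run from $q_t^k$, over the closed terms $t$ normalizing in exactly $n$ steps. To bound it from below, we build one renaming chain and use it many times. For $p\ge1$ and $q\ge0$, let
\[
t_{p,q}:=(\lambda x_1.u_1)I,\qquad u_j:=(\lambda x_{j+1}.u_{j+1})x_j\quad(1\le j<p),\qquad u_p:=\underbrace{x_px_p\cdots x_p}_{q+1}.
\]
The next two lemmas are proved in the Appendix.

\begin{lemma}[Cost of the Chain Family]\label{l:family}
The term $t_{p,q}$ normalizes in $n=p+q$ steps, and its KAM run has length $2n+p(q+1)+q$. For $k\in\N\cup\{\infty\}$,
\[
\tim_k(t_{p,q},n)=(p+1)\,B(q+2,2k+2)+\binom{q+1}{2k+2}+\binom{q}{2k+2}-4.
\]
\end{lemma}

\begin{lemma}[Choice of the Chain Length]\label{l:choice}
For all integers $n\ge1$ and $r\ge3$, there is $1\le p\le n$ such that $(p+1)\,B(n+2-p,r-1)\ge B(n+2,r)/e$.
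\end{lemma}

\begin{theorem}[Optimal Bound on Complete Runs]\label{t:normal}
For all $n\ge1$ and $k\in\N\cup\{\infty\}$,
\[
\frac1e\,B(n+2,2k+3)-4\ \le\ M_k(n)\ \le\ B(n+2,2k+3)-4,
\]
and the upper bound is attained when $n\le2k+3$. In particular, $M_k(n)=\Theta(n^{2k+3})$ for each finite $k$, and $M_\infty(n)=2^{n+2}-4$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{t:exact} with $h_n(t)=0$. Let $r=2k+3$. By Lemma~\ref{l:family} and Pascal's rule, the complete run on $t_{1,n-1}$ has length
\[
2B(n+1,r-1)+\binom n{r-1}+\binom{n-1}{r-1}-4=B(n+2,r)-\binom{n-1}{r}-4.
\]
This is the upper bound when $n\le r$, which includes the case $k=\infty$. For finite $k$, the lower bound follows from Lemma~\ref{l:family} applied to $t_{p,n-p}$, with $p$ given by Lemma~\ref{l:choice}.
\end{proof}

For $k=0$, complete runs of the JAM, and hence of the PAM, have at most $(n^3+6n^2+17n)/6$ transitions. This improves on both $\mathcal O(n^5)$ and $\mathcal O(n^4\cdot|t|)$, and the exponent $3$ is optimal.

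\begin{remark}
Let $\pi$ be a sequence type derivation of $\vdash t:\star$. By~\cite[Sect.~5]{CDV26}, its weight $\mathbf W^{2k+1}_{\mathrm{PaJAM}}(\pi)$ is the length of the complete run from $q^k_t$. So, for odd $d$, Theorem~\ref{t:normal} also replaces their bound $\mathbf W^{d}_{\mathrm{PaJAM}}(\pi)=\mathcal O(n^{3d+2})$ by the optimal $\mathcal O(n^{d+2})$.
\end{remark}

\subparagraph{Other Parameters.}
The analysis of~\cite{ADV21} also involves the length of the KAM run and the size of the term. We consider them in turn.

\begin{corollary}[Slowdown with Respect to the KAM]\label{c:kam}
Let $k$ be finite. If the closed term $t$ normalizes in $n$ steps and its KAM run has length $m$, then
\[ \tim_k(t,n)\le m\,(1+n+\dots+n^{2k+1}). \]
For fixed $k$, the terms $t_{p,q}$ with $p\le q$ have $m=\Theta(pn)$ and take $\Theta(m\,n^{2k+1})$ transitions.
\end{corollary}
\begin{proof}
Let $\kappa=\kappa_n(t)$, so that $w_0(\kappa)=m\ge2n$. For $d\ge1$, Lemma~\ref{l:frame} gives
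\[ w_d(\kappa)\le2n+\sum_{i=1}^{n}w_{d-1}(K_i)\le m+n\,w_{d-1}(\kappa). \]
The bound follows by induction on $d$. The last claim follows from Lemma~\ref{l:family}, since $q\ge n/2$.
\end{proof}

The terms $t_{p,q}$ have size linear in $n$, but the exponent $2k+3$ is already reached by much smaller terms. The proof is in the Appendix.

\begin{proposition}[Small Witnesses]\label{p:small}
For every $j\in\N$ there is a closed term $s_j$ of size $\mathcal O(j+1)$ that normalizes in $n=5\cdot2^j-1$ steps and satisfies $\tim_k(s_j,n)\ge B(2^j+2,2k+3)-2$ for all $k$. Hence, for finite $k$, complete runs admit no bound $\mathcal O(n^{2k+3-\varepsilon}\cdot|t|^{\gamma})$ with constants $\varepsilon>0$ and $\gamma$.
\end{proposition}

\section{Conclusion}

We have computed the worst-case overhead of the PaJAM for every number of steps and every backtracking depth. One binomial sum covers the whole range, from the cubic JAM to the exponential IAM. Each additional level of backtracking costs a factor $n^2$, because it retraces the history of the computation once in each direction.

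For finite $k$ and $n>2k+3$, we have determined the maximum over \emph{normalizing} terms only up to the factor $e$ of Theorem~\ref{t:normal}. With $r=2k+3$ fixed, Theorem~\ref{t:exact} and Lemma~\ref{l:family} with $p=\lceil n/r\rceil$ place $M_k(n)$ asymptotically between $(1-1/r)^{r-1}\,n^r/r!$ and $n^r/r!$. We suspect that the lower constant is the right one, but we have no proof. The space consumption of the PaJAM, another question raised in~\cite{CDV26}, is not addressed here.

\appendix
\section{Proofs of Section~\ref{s:complexity}}

\begin{proof}[Proof of Lemma~\ref{l:family}]
On $t_{p,q}$, the KAM first binds $x_1,\dots,x_p$ and then pushes the $q$ arguments of $u_p$. From an occurrence of $x_p$ it reaches $I$ by a sequence $\Lambda$ of $p$ lookups, those of the closures bound to $x_p,\dots,x_1$. Each argument is then popped by $I$ and looked up at once, which leads to another occurrence of $x_p$. The whole run is therefore
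\[ (\app\,\abst)^p\ \app^q\ \Lambda\ (\abst\,\var\,\Lambda)^q, \]
and it ends on $I$ with an empty stack. This gives the number of steps and the length of the run.

The closures looked up in $\Lambda$ have spans of the form $\app\,\abst$. Hence $w_0(\Lambda)=p$, and $w_d(\Lambda)=2p$ for $d\ge1$. Let $Y_i$ be the span of the $i$-th closure popped by $I$. Then
\[ Y_1=\app\,\Lambda\,\abst,\qquad Y_{i+1}=\app\,Y_i\,\var\,\Lambda\,\abst, \]
where the displayed $\var$ looks up the closure with span $Y_i$. Define $y_d(i)$ for all $i\ge1$ by
\begin{align*}
y_0(1)&=p+2,& y_0(i+1)&=y_0(i)+p+3,\\
y_d(1)&=2p+2,& y_d(i+1)&=y_d(i)+y_{d-1}(i)+2p+2\qquad(d\ge1).
\end{align*}
Then $y_d(i)=w_d(Y_i)$ for $i\le q$. After its first $2p$ transitions, the run is $Y_q\,\var\,\Lambda$ if $q\ge1$, and $\Lambda$ if $q=0$. In both cases its total weight is $2p+y_d(q+1)-2$.

We claim that
\[ y_d(i)=(p+1)\bigl(B(i+1,d+1)-2\bigr)+\binom{i}{d+1}+\binom{i-1}{d+1}. \]
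For $d=0$ both sides equal $(p+3)i-1$. For $d\ge1$ we use induction on $i$. Both sides equal $2p+2$ at $i=1$, and the right-hand side satisfies the recurrence by~\eqref{e:pascal} and Pascal's rule. Now take $i=q+1$ and $d=2k+1$, and apply Theorem~\ref{t:weights}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:choice}]
The argument is a discrete version of the familiar tangent-line estimate for log-concave functions. Put $N:=n+2$ and $f(p):=B(N-p,r-1)$ for $0\le p\le N$. Classifying the nonempty subsets of $\{1,\dots,N\}$ of size at most $r$ by their least element gives
\[ B(N,r)=1+\sum_{p=1}^{N}f(p). \]

We first check that $f$ is log-concave. With $s:=r-1$, we have
\[ \frac{B(m+1,s)}{B(m,s)}=2-\frac{\binom ms}{B(m,s)}. \]
The last fraction vanishes for $m<s$. For $m\ge s$, its inverse is $\sum_{i\le s}\binom mi/\binom ms$, and each summand is nonincreasing in $m$. So $B(m+1,s)/B(m,s)$ is nonincreasing in $m$, as required.

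Choose $p$ maximizing $(p+1)f(p)$ over $0\le p\le N$. We have $f(0)\le2f(1)$, and the values of $(p+1)f(p)$ at $N-2$, $N-1$ and $N$ are $4(N-1)\ge2N\ge N+1$. So we may take $1\le p\le N-2=n$. By maximality,
\[ \frac{f(p+1)}{f(p)}\le\frac{p+1}{p+2}\qquad\text{and}\qquad\frac{f(p-1)}{f(p)}\le1+\frac1p. \]
By log-concavity, the same bounds hold for the successive ratios farther from $p$ on each side. Hence
\[
\sum_{i=1}^{N}f(i)\le f(p)\left(\sum_{i\ge1}\Bigl(\frac{p+1}{p+2}\Bigr)^{i}+\sum_{i=0}^{p-1}\Bigl(1+\frac1p\Bigr)^{i}\right)\le f(p)\bigl(p+1+p(e-1)\bigr).
\]
Since $f(p)\ge1$, we conclude that $B(N,r)\le(ep+2)f(p)\le e\,(p+1)f(p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:small}]
Let
\[
G_0:=\lambda y.yI,\qquad G_{j+1}:=(\lambda f.\lambda v.f(fv))\,G_j,\qquad R:=\lambda x.\lambda z.xx,\qquad s_j:=G_j\,(RR).
\]
The size of $s_j$ is $\mathcal O(j+1)$. Suppose that the KAM is on $G_j$ with stack $c\cdot S$. We claim that, after $3\cdot2^j-2$ $\abst$ transitions, it reaches the argument for which $c$ stands, with the environment of $c$ and with a stack $S'\cdot S$ such that $|S'|=2^j$.

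For $j=0$, the machine binds $y$ to $c$, pushes $I$ and looks up $y$. For $j+1$, two $\abst$ transitions bind $f$ to a closure for $G_j$ and $v$ to $c$. The machine then pushes $fv$ and looks up $f$. By the induction hypothesis it reaches $fv$, with $2^j$ closures above $S$. It pushes $v$ and looks up $f$ again, and so reaches $v$ with $2^{j+1}$ closures above $S$. It finally looks up $c$. The number of $\abst$ transitions is $2+2(3\cdot2^j-2)=3\cdot2^{j+1}-2$, which proves the claim.

Thus the run on $s_j$ reaches $RR$ with a stack of $m:=2^j$ closures. From there, it binds $x$ exactly $m+1$ times. Between two consecutive bindings of $x$, it pops one of those $m$ closures to bind $z$. It then stops on $\lambda z.xx$ with an empty stack. In total $n=(3m-2)+(2m+1)=5m-1$.

Let $c_1,\dots,c_{m+1}$ be the closures successively bound to $x$. The first stands for the right $R$, and $c_{i+1}$ stands for $x$ in an environment mapping $x$ to $c_i$. Their spans are therefore pairwise disjoint and have the form~\eqref{e:omega}. So they have the same weights as the first $m+1$ frames of $\delta\delta$. By Proposition~\ref{p:bound} and Theorem~\ref{t:weights},
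\[ \tim_k(s_j,n)\ge H_{2k+1}(m+1)=B(m+2,2k+3)-2. \]
For fixed finite $k$, the right-hand side is $\Theta(n^{2k+3})$, while $|s_j|=\mathcal O(\log n)$. This gives the last claim.
\end{proof}

\end{document}
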